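\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\N}{\mathbb N}
\newcommand{\pideux}{\ensuremath{{\sf \Pi}^2}}
\newcommand{\pitrois}{\ensuremath{{\sf \Pi}^3}}
\newcommand{\EXPS}{{\sf EXPSPACE}}
\newcommand{\PS}{{\sf PSPACE}}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\pin}{\mathit{in}}
\newcommand{\pout}{\mathit{out}}
\newcommand{\lr}{\leftrightarrow}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\title{Exact Complexity and Stability of Product-form Petri Nets}
\author{Claude}
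\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weakly reversible Petri nets of deficiency zero, or \pideux-nets, have a product-form invariant measure for every choice of rates. Haddad, Mairesse and Nguyen conjectured that their reachability problem is \EXPS-complete and that their normalising constant cannot be computed efficiently. We prove both conjectures as part of a wider analysis of the class: (1) reachability, liveness and boundedness are \EXPS-complete, already for transitions of the form $p+p'\lr q$ or $p\lr q$; (2) an explicit criterion separates ergodic, null recurrent and transient nets, and both ergodicity and recurrence are \EXPS-complete; (3) the normalising constant has a closed form which is computable in exponential space, even for unbounded nets, and it is \EXPS-hard to approximate.
\end{abstract}

\section{Introduction}

{\bf Product-form Petri nets.}
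A Markovian model has a product form when the stationary probability of a state is a product of local factors, divided by a \emph{normalising constant}. The notion comes from queueing theory~\cite{Jac63,Kel79} and was later carried over to Petri nets, see for instance~\cite{CHT96}. The standard structural class with this property is that of \pideux-nets~\cite{HMSS05}, which are the weakly reversible nets of deficiency zero~\cite{MN09}. Their local factors are easy to compute. To use them, one must also know which markings are reachable, whether the resulting measure is finite, and what its mass is.

\smallskip\noindent
{\bf Known results.}
Haddad, Mairesse and Nguyen~\cite{HMN13} proved that reachability and liveness are \PS-complete for safe \pideux-nets, and that coverability is \EXPS-complete for general ones. They also introduced the layered subclass of \pitrois-nets. Bouyer, Haddad and Jug\'e~\cite{BHJ17} extended this subclass to unbounded nets. For live \pitrois-nets, they decide ergodicity in polynomial time and compute the normalising constant in pseudo-polynomial time. Under mass-action kinetics, recent preprints show that weak reversibility implies positive recurrence~\cite{CC26,Peng26}. This fails for the constant rates considered in~\cite{HMN13,BHJ17} and here.

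\smallskip\noindent
{\bf Open issues for \pideux-nets.}
To our knowledge, the following questions have not been answered.
\begin{itemize}[nolistsep]
\item Reachability lies between \PS\ and \EXPS, and is conjectured in~\cite{HMN13} to be \EXPS-complete. Is this so, and what about liveness and boundedness?
\item An unbounded \pideux-net may be ergodic, null recurrent or transient. Which case occurs for given rates?
\item It is conjectured in~\cite{HMN13} that no efficient algorithm computes the normalising constant, and its computation is described as open in~\cite{BHJ17}. What is its exact complexity?
\end{itemize}

\smallskip\noindent
{\bf Our contribution.}
We answer the three questions. Section~\ref{sec:regul} transforms symmetric nets into bounded \pideux-nets while keeping their firing sequences up to a doubly exponential length. In Section~\ref{sec:compl}, we deduce that reachability, liveness and boundedness are \EXPS-complete (Theorem~\ref{th:qual}). Reachability remains so for live and bounded nets with a connected reaction graph, whereas it is polynomial for live \pitrois-nets. Section~\ref{sec:steady} gives a closed form for the generating function of the reachability set (Theorem~\ref{th:gf}). From it we derive the classification of the marking process (Theorem~\ref{th:polya}) and an exponential space algorithm for the normalising constant (Theorem~\ref{th:algo}). The algorithm only needs a strongly connected reachability graph, so it is not restricted to \pideux-nets. Theorem~\ref{th:quant} provides the matching lower bounds.

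\smallskip\noindent
{\bf Relation to earlier techniques.}
The reachability conjecture alone follows quickly from the coverability theorem of~\cite{HMN13}: cover the target, raise a flag, and undo the run, as in Bennett's reversible simulation~\cite{Ben73}. The work in Section~\ref{sec:regul} goes into keeping the net bounded, which the other lower bounds use. It combines the counting places of~\cite{HMN13} with the nets of Mayr and Meyer~\cite{MM82}. Reachability sets of reversible nets are known to be semilinear~\cite{ES69,BF97}, with descriptions of doubly exponential size~\cite{KM00,Ler22}. What we add is a formula that can be summed in exponential space. It rests on bounds of Rackoff~\cite{Rac78} and Leroux~\cite{Ler19} and on the cancellation argument familiar from Hilbert series. The treatment of recurrence uses the sector condition in the manner of Gaudilli\`ere and Landim~\cite{GL14}.

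\smallskip\noindent
{\bf Notations.}
Vectors are written as formal sums of places. We write $\|v\|=\max_p|v(p)|$ and $u^v=\prod_p u_p^{v(p)}$. Numbers are encoded in binary, and reductions run in polynomial time.

\section{Petri nets, reversibility, and \pideux-nets}

\begin{defi}[Petri net]
A \emph{Petri net} $\cN$ has a finite set $P$ of places and a finite set $T$ of transitions. A transition $t$ has an input bag $\pre t\in\N^P$, an output bag $\post t\in\N^P$, and an effect $W(t)=\post t-\pre t$. It can fire from a marking $m\geq\pre t$, and leads to $m+W(t)$.
\end{defi}

Let $\cR(m_0)$ be the set of markings reachable from $m_0$. A marking $m_1$ is \emph{coverable} if some $m\in\cR(m_0)$ satisfies $m\geq m_1$. The marked net $(\cN,m_0)$ is \emph{bounded} if $\cR(m_0)$ is finite, and \emph{live} if every $\pre t$ is coverable from every reachable marking. We write $m\sim m'$ when each of the two markings is reachable from the other. Note that $m\sim m'$ implies $m+z\sim m'+z$ for all $z\in\N^P$. The marked net is \emph{reversible} if $m\sim m_0$ for all $m\in\cR(m_0)$.

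A net is \emph{symmetric} if $T$ splits into pairs $\{t,t^-\}$, where $t^-$ exchanges the two bags of $t$. Such a pair is written $\pre t\lr\post t$, and $T^+$ denotes a set containing one transition of each pair.

\subsection{Product form}

The bags are also called \emph{complexes}, and form a set $\cC$. The \emph{reaction graph} has node set $\cC$ and an arc from $\pre t$ to $\post t$ for each $t$. Let $\ell$ be its number of connected components. The \emph{deficiency} $|\cC|-\ell-\mathrm{rank}(W)$ is always non-negative.

\begin{defi}[\pideux-net]
A net is \emph{weakly reversible} if all the components of its reaction graph are strongly connected. It is a \emph{\pideux-net} if, in addition, its deficiency is zero.
\end{defi}

A weakly reversible net is reversible for every initial marking. Given rates $\mu_t>0$, the \emph{marking process} is the Markov process on $\cR(m_0)$ in which every enabled transition $t$ fires at rate $\mu_t$. Its generator is denoted by $Q$.

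We say that $u\in\mathbb R_{>0}^P$ is \emph{rationally presented} if it is given as $u_p=\prod_i\theta_i^{w_i(p)}$, where $\theta_i\in\mathbb Q_{>0}$, $w_i\in\mathbb Q^P$, and $w_i\cdot W(t)\in\mathbb Z$ for all $i$ and $t$. Then $u^{m-m_0}$ is rational for every $m\in\cR(m_0)$.

\begin{theo}[Product form, \cite{HMSS05,MN09}]\label{th:pf}
For a \pideux-net with rates $(\mu_t)$, there is $u\in\mathbb R_{>0}^P$ such that
\begin{equation}\label{eq:bal}
\forall c\in\cC,\qquad \sum_{t:\,\pre t=c}\mu_t\,u^{\pre t}=\sum_{t:\,\post t=c}\mu_t\,u^{\pre t}.
\end{equation}
For any such $u$, the measure $m\mapsto u^m$ is invariant. If the rates are rational, a rationally presented solution can be computed in polynomial time.
\end{theo}

In this presentation, the $w_i$ are the witnesses of the complexes and the $\theta_i$ solve the traffic equations of the reaction graph. We scale the \emph{normalising constant} as
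\[
G=\sum_{m\in\cR(m_0)}u^{m-m_0}.
\]
The marking process is irreducible with bounded rates. Hence it is \emph{ergodic} (positive recurrent) iff $G<\infty$, and then its stationary distribution is $\pi(m)=u^{m-m_0}/G$.

\subsection{Short firing sequences}

\begin{theo}[Rackoff \cite{Rac78}, Leroux \cite{Ler19}]\label{th:short}
There is an integer constant $\gamma$ with the following property. Consider a net with $d\geq2$ places and a marking $m_1$. Let $n\geq2$ bound the entries of $m_1$ and of all the bags, and set $\kappa=n^{d^{\gamma d}}$.
\begin{enumerate}[nolistsep]
\item If $m_1$ is coverable from a marking $m$, then at most $\kappa$ firings suffice to cover it.
\item If $m\sim m'$, then at most $\kappa\|m-m'\|$ firings lead from $m$ to $m'$.
\end{enumerate}
\end{theo}

We also use that coverability and boundedness of Petri nets are in \EXPS~\cite{Rac78}, and that coverability of symmetric nets is \EXPS-hard~\cite{CLM76,MM82}.

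\section{Regulation of symmetric nets}\label{sec:regul}

\subsection{From symmetric nets to \pideux-nets}

\begin{defi}[Independent net]
A symmetric net is \emph{independent} if the vectors $W(t)$, $t\in T^+$, are linearly independent. It is \emph{elementary} if, moreover, every pair has the form $p\lr q$ or $p+p'\lr q$ with distinct places.
\end{defi}

An independent net is a \pideux-net, since $|\cC|-\ell\leq|T^+|=\mathrm{rank}(W)$. Adding a pair that modifies a new place preserves independence.

For a sequence $\sigma$ and $t\in T^+$, let $y_t(\sigma)$ be the number of occurrences of $t$ in $\sigma$ minus that of $t^-$. The next construction records these numbers and limits them by a budget that may depend on the marking.

\begin{defi}[Regulation by a budget]
Let $(\cN,m_0)$ be symmetric, and let $g$ be an affine function on markings, with integer coefficients, linear part $\vec g$, and $g(m_0)\geq0$. The net $\cN^g$ is obtained by adding two places $w_t^+,w_t^-$ for every $t\in T^+$, each with $g(m_0)$ initial tokens. A transition $t'\in T^+$ changes $w_t^\pm$ by $\vec g(W(t'))\pm\mathbf 1_{t=t'}$, through an output arc if this number is positive and an input arc if it is negative. The transition $t'^-$ remains the reverse of $t'$.
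\end{defi}

\begin{lemm}\label{lem:reg}
The net $\cN^g$ is independent. Its firing sequences are the firing sequences of $\cN$ in which every prefix $m_0\xrightarrow{\sigma}m$ satisfies $|y_t(\sigma)|\leq g(m)$ for all $t\in T^+$. If $g$ is bounded on $\cR(m_0)$, then $\cN^g$ is bounded.
\end{lemm}

\begin{proof}
The linear form $(w_t^+-w_t^-)/2$ takes the value $\mathbf 1_{t=t'}$ on the effect of $t'\in T^+$, which gives independence. After $m_0\xrightarrow{\sigma}m$, the place $w_t^\pm$ holds $g(m)\pm y_t(\sigma)$ tokens. No transition both consumes from and produces in this place, so the only new constraint is that these numbers stay non-negative. Finally, the marking of $\cN^g$ is determined by $(y_t(\sigma))_{t\in T^+}$, which takes finitely many values when $g$ is bounded.
\end{proof}

\begin{lemm}[Elementary form]\label{lem:elem}
Let $\cN$ be an independent net without empty complex, and let $v_1,v_2$ be non-zero markings. One can build in polynomial time an elementary net $\cN'$ with places $P'\supseteq P$ and an additive map $\varphi:\N^{P'}\to\N^P$ such that:
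\begin{enumerate}[nolistsep]
\item $\varphi$ is the identity on $\N^P$, and has finite fibres;
\item $m\sim m'$ in $\cN'$ iff $\varphi(m)\sim\varphi(m')$ in $\cN$;
\item each of $v_1,v_2$ is the image of a single place.
\end{enumerate}
\end{lemm}

\begin{proof}
We create places one at a time. A new place $q$ comes with a \emph{defining pair} $p\lr q$ or $p+p'\lr q$, where $p\neq p'$ already exist, and we set $\varphi(q)=\varphi(p)$ or $\varphi(q)=\varphi(p)+\varphi(p')$. A copy followed by a sum performs a doubling. So polynomially many steps give a place $q_v$ with $\varphi(q_v)=v$, for each $v\in\cC\cup\{v_1,v_2\}$. We then replace each pair $c\lr c'$ of $\cN$ by $q_c\lr q_{c'}$.

The fibres are finite because no place is mapped to $0$. The defining pairs give $m\sim\varphi(m)$ in $\cN'$, so $\cN'$ simulates every firing of $\cN$. Conversely, $\varphi$ maps a firing of $\cN'$ either to a firing of $\cN$ or to an equality. This proves the second point. Applying $\varphi$ to a linear relation between the effects shows that it only involves defining pairs. Each of these modifies a place that the earlier ones do not, so the relation is trivial.
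\end{proof}

\subsection{A doubly exponential budget}

We need a bounded net that produces a huge budget, and produces it fast enough to pay for its own firings. The nets of~\cite{MM82} have this property.

\begin{defi}[Mayr--Meyer nets]
Let $e_k=2^{2^k}$. The net $\cM_0$ has the pairs $S_0+C_{i,0}\lr F_0+C_{i,0}+2B_{i,0}$ for $1\leq i\leq4$. The net $\cM_{k+1}$ extends $\cM_k$ with places $S,F,C_i,B_i,Q_i$ ($1\leq i\leq4$, the index $k+1$ being omitted) and with the pairs below, in which $s,f,c_i,b_i$ stand for $S_k,F_k,C_{i,k},B_{i,k}$:
\[
\begin{array}{ll}
t_1:\ S\lr Q_1+s+c_1, & t_2:\ Q_1+f+c_1+b_1\lr Q_2+s+c_2,\\
t_3:\ Q_2+f+c_2\lr Q_3+f+c_3,\quad & t_4:\ Q_3+s+c_3+b_1\lr Q_2+s+c_2+b_4,\\
t_5:\ Q_3+s+c_3\lr Q_4+f+c_4+b_4,\quad & t_6:\ Q_4+s+c_4\lr F,\\
\multicolumn{2}{l}{t_{7,i}:\ Q_2+C_i+f+b_2\lr Q_2+C_i+B_i+f+b_3.}
\end{array}
\]
\end{defi}

The first point of the next lemma and the sequence in the second are from~\cite{MM82}. We give the whole proof, since the token estimate relies on the details.

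\begin{lemm}\label{lem:mm}
Give $\cM_k$ the initial marking $S_k+C_{i,k}$, and let $\bar m=F_k+C_{i,k}+e_kB_{i,k}$.
\begin{enumerate}[nolistsep]
\item A reachable marking that marks $S_k$ or $F_k$ is the initial marking or $\bar m$.
\item There is a firing sequence $\sigma_{k,i}$ leading to $\bar m$ such that, for all $j$, the marking after $j$ steps contains at least $j/12^k$ tokens.
\item The net is bounded.
\end{enumerate}
\end{lemm}

\begin{proof}
The third point follows from the first. In an infinite reachability set, Dickson's lemma gives markings $m$ and $m+z$ with $z\geq0$, $z\neq0$. Then $S_k+C_{i,k}+z\sim m+z$ would be reachable.

We prove the first two points by induction, the case $k=0$ being clear. Assume them for $k$ and write $e=e_k$. For $0\leq j<e$ and $0\leq x\leq e$, set
\[
U_j=C_i+(e-1-j)b_1+jb_4+jeB_i,\qquad V_x=(e-x)b_2+xb_3+xB_i.
\]

\noindent{\bf First point.}
Let $X$ consist of the markings
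\[
\begin{array}{ll}
S+C_i, & Q_1+s+c_1+C_i,\\
Q_1+f+c_1+b_1+U_j, & Q_2+s+c_2+U_j,\\
Q_2+f+c_2+U_j+V_x, & Q_3+f+c_3+U_j+V_x,\\
Q_3+s+c_3+U_j+eB_i, & Q_4+f+c_4+b_4+U_j+eB_i,\\
Q_4+s+c_4+C_i+e^2B_i,\qquad & F+C_i+e^2B_i.
\end{array}
\]
It suffices to show that every reachable marking which marks $S$, $F$, $s$ or $f$ is in $X$. Each new transition, in either direction, needs one of these four places, and by inspection it preserves $X$.

It remains to consider a non-empty sequence of transitions of $\cM_k$ that starts in $X$ and ends with $s$ or $f$ marked. At the start exactly one place $c_l$ is marked. The transitions of $\cM_k$ do not change the marking of $c_1,\dots,c_4$, and those involving $b_{l'}$ need $c_{l'}$. So the places $b_{l'}$ with $l'\neq l$ play no role. The rest of the starting marking of $\cM_k$ is $s+c_l$ or $f+c_l+yb_l$ with $y\leq e$. If $y<e$, add $e-y$ tokens to $b_l$ and apply the induction hypothesis: the sequence must come back to its starting point. In the other cases, it comes back or it exchanges $s+c_l$ and $f+c_l+eb_l$. This exchange preserves $X$.

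\smallskip\noindent{\bf Second point.}
Write $\sigma_l=\sigma_{k,l}$, let $\sigma_l^-$ be the sequence that undoes it, and let $\tau=\sigma_2\,(t_{7,i})^e\,t_3\,\sigma_3^-$. The sequence $\tau$ leads from $Q_2+s+c_2+U_j$ to $Q_3+s+c_3+U_j+eB_i$. Hence
\[
\sigma_{k+1,i}=t_1\,\sigma_1\,t_2\,(\tau t_4)^{e-1}\,\tau t_5\,\sigma_4^-\,t_6
\]
leads to $F+C_i+e^2B_i$. Let $K=12^k$. By induction, each $\sigma_l$ has length at most $K(e+2)\leq2Ke$. During $t_1\sigma_1$, the marking after $j$ steps has at least $2+(j-1)/K\geq j/K$ tokens.

Cut the remaining steps into $e$ rounds, one for each factor $\tau t_4$ or $\tau t_5$. Attach $t_2$ to the first round and $\sigma_4^-t_6$ to the last. A marking reached in round $h$ contains $U_{h-1}$, $U_h$ or $e^2B_i$, so it has at least $he$ tokens. The total number of steps up to the end of round $h$ is at most
\[
4Ke+3+h(4Ke+e+2)\leq h(8Ke+e+5)\leq12K\cdot he.\qedhere
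\]
\end{proof}

\section{Complexity analysis of reachability, liveness and boundedness}\label{sec:compl}

All our exponential space lower bounds come from one reduction.

\begin{prop}\label{prop:red}
From a symmetric net $(\cN,m_0)$ and a marking $m_1$, one can build in polynomial time two elementary nets $\cN_1$ and $\cN_2$. Both start with a single token, in a place $\pin$. The net $\cN_1$ is bounded, has a place $\pout\neq\pin$, and:
\begin{enumerate}[nolistsep]
\item if $m_1$ is coverable in $\cN$, then the marking $\pout$ is reachable in $\cN_1$, and $\cN_2$ is live and unbounded;
\item otherwise, the place $\pout$ is never marked in $\cN_1$, and $\cN_2$ is bounded and not live.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\cN$ has no empty complex, by adding a marked place to all the bags. By Theorem~\ref{th:short}, we can compute $k$, of polynomial magnitude, such that $m_1$ is covered within $e_k$ steps if it is coverable at all.

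\smallskip\noindent{\bf Regulation.}
Take the disjoint union of $(\cN,m_0)$ and $(\cM_k,S_k+C_{1,k})$. Regulate it with the budget $g$ equal to $12^k$ times the number of tokens in $\cM_k$, and let $\hat m$ be the resulting initial marking. By Lemmas~\ref{lem:reg} and~\ref{lem:mm}, the regulated net is independent and bounded. It can fire $\sigma_{k,1}$, because after $j$ steps we have $|y_t|\leq j\leq g$ for all $t$. At that point $g\geq e_k$, and any firing sequence of $\cN$ of length at most $e_k$ may follow. Regulation creates no new firing sequence. So $m_1$ is coverable in the regulated net iff it is coverable in $\cN$.

\smallskip\noindent{\bf The net $\cN_1$.}
Add two places $\alpha,\beta$ and the pair $m_1+\alpha\lr m_1+\beta$, and start from $\hat m+\alpha$. The net is still independent and bounded. If $m_1$ is not coverable, $\beta$ is never marked. If it is, we can cover it, exchange $\alpha$ for $\beta$, and undo the covering sequence, so that $\hat m+\alpha\sim\hat m+\beta$. Lemma~\ref{lem:elem} gives $\cN_1$, with $\varphi(\pin)=\hat m+\alpha$ and $\varphi(\pout)=\hat m+\beta$.

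\smallskip\noindent{\bf The net $\cN_2$.}
Add to $\cN_1$ a place $z$ and the pair $\pout\lr\pout+z+\sum_p p$, where $p$ ranges over the places of $\cN_1$. Then apply Lemma~\ref{lem:elem} again. If $m_1$ is not coverable, the new pair is never enabled. The pair that replaces it in $\cN_2$ is then never enabled either, and $\cN_2$ is bounded. If $m_1$ is coverable, the new pair makes every marking coverable. This remains true in $\cN_2$ because $m\sim\varphi(m)$. So $\cN_2$ is unbounded and, being reversible, it is live.
\end{proof}

\begin{theo}\label{th:qual}
The reachability, liveness and boundedness problems for \pideux-nets are \EXPS-complete. They remain so for elementary nets with one initial token. For reachability, one may also require that the net be bounded and that the target have one token.
\end{theo}

\begin{proof}
Hardness is Proposition~\ref{prop:red}. For reachability, guess step by step a sequence of the length given by Theorem~\ref{th:short}, and apply Savitch's theorem. A reversible net is live iff every $\pre t$ is coverable from $m_0$. So the upper bounds for liveness and boundedness follow from~\cite{Rac78}.
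\end{proof}

Liveness makes reachability easy for \pitrois-nets~\cite{HMN13,BHJ17}. It does not help for \pideux-nets, even when the reaction graph has a single component.

\begin{coro}
Reachability is \EXPS-complete for live and bounded \pideux-nets with a connected reaction graph, arcs of weight one, and at most three tokens per complex.
\end{coro}

\begin{proof}
Let $c_j\lr c'_j$, $1\leq j\leq h$, be the pairs of $\cN_1$, and let $\cR_1$ be its reachability set. Add places $a_1,\dots,a_h$. Take as complexes the $2h$ vectors $c_j+a_j$ and $c'_j+a_j$, with a transition from each of them to each other. The effects include the $h$ independent vectors $c'_j-c_j$, which vanish on the new places. The projections of the effects on the new places span a space of dimension $h-1$. So the rank is $2h-1$ and the deficiency is zero.

Suppose that $x+c=x'+c'$, where $x\in\cR_1$, $x'\geq0$, and $c\neq c'$ are complexes of the new net. Then $c$ and $c'$ contain the same $a_j$, say $c=c_j+a_j$ and $c'=c'_j+a_j$. As $c_j$ and $c'_j$ have disjoint supports, $x\geq c'_j$, and $x'$ is a successor of $x$ in $\cN_1$. Conversely, each firing of $\cN_1$ gives such an equality.

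Fix a complex $c_0$ of the new net. It follows that the markings reachable from $\pin+c_0$ are exactly the $x+c$ with $x\in\cR_1$ and $c$ a complex. The net is therefore live and bounded, and $\pout+c_0$ is reachable iff $\pout\in\cR_1$.
\end{proof}

The exponential cost is due to the number of places.

\begin{prop}
For every sufficiently large fixed $d$, reachability is \PS-complete for \pideux-nets with $d$ places.
\end{prop}

\begin{proof}
The upper bound follows from Theorem~\ref{th:short}. Fix a \PS-complete language. It is decided by a fixed deterministic counter machine, which receives the input $w$ as a counter value and whose counters never exceed $M=2^{\mathrm{poly}(|w|)}$~\cite{FMR68}. Use one place for each control state, and two complementary places with $M$ tokens in total for each counter. A zero test is a loop of weight $M$ on the complementary place. Add the reverse transitions.

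Every reachable marking encodes a configuration. It enables at most one forward transition, and none if it is accepting. So the set of configurations whose forward run accepts is closed under firings in both directions. Hence the accepting place is coverable iff $w$ is accepted, and then it is covered within $M'=2^{\mathrm{poly}(|w|)}$ steps. Regulate with the constant budget $M'$, and add $\alpha,\beta$ as in Proposition~\ref{prop:red}. The number of places does not depend on $w$.
\end{proof}

\section{Steady-state analysis}\label{sec:steady}

We first describe the reachability set, then classify the marking process, and finally compute the normalising constant.

\subsection{Periods and the reachability set}\label{sub:periods}

In this subsection, $(\cN,m_0)$ is any reversible net and $\cR=\cR(m_0)$. We take $d$, $n$ and $\kappa$ as in Theorem~\ref{th:short}, with $m_1=m_0$.

\begin{defi}[Period]
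A \emph{period} is a vector $z\in\N^P$ such that $m_0+z\in\cR$. The set of periods is denoted by $\cZ$, and the group it generates by $L$.
\end{defi}

For $m\in\cR$ and $z\in\N^P$ we have $m+z\sim m_0+z$. So $m+z\in\cR$ iff $z\in\cZ$. In particular $\cZ$ is closed under addition. Moreover $\cZ=L\cap\N^P$: if $z=z_1-z_2\geq0$ with $z_1,z_2\in\cZ$, apply the equivalence to $m=m_0+z_2$.

Let $\Gamma$ be the cone of non-negative vectors in the real span of $L$. Its extreme rays are spanned by its non-zero vectors of minimal support, and each such support determines one ray. So there are at most $2^d$ extreme rays.

\begin{lemm}\label{lem:small}
Set $A=(2\kappa+1)n$ and $\rho=d!\,A^d$.
\begin{enumerate}[nolistsep]
\item For every $m\in\cR$, there is $z\in\cZ$ with $\|m-m_0-z\|\leq\kappa n$.
\item Every extreme ray of $\Gamma$ contains a non-zero period of norm at most $\rho$.
\end{enumerate}
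\end{lemm}

\begin{proof}
By reversibility, $m_0$ is coverable from $m$. So at most $\kappa$ firings lead from $m$ to some $m_0+z$ with $z\geq0$. This marking is in $\cR$, which proves the first point.

Now let $z\in\cZ$, and follow a path from $m_0$ to $m_0+z$. To each marking of the path attach a period as in the first point, choosing $0$ and $z$ at the two ends. Consecutive periods differ by vectors of $L$ of norm at most $A$. Hence such vectors generate $L$. Choose among them a basis $g_1,\dots,g_h$ of the real span of $L$. The line through an extreme ray is defined by $h-1$ independent equations of the form $\sum_i\lambda_ig_i(p)=0$. Cramer's rule gives a non-zero integer solution with $|\lambda_i|\leq(h-1)!\,A^{h-1}$. Up to sign, $\sum_i\lambda_ig_i$ belongs to $L\cap\N^P=\cZ$, and its norm is at most $\rho$.
\end{proof}

\begin{defi}[Extreme periods]
The set $E$ consists of the smallest non-zero period on each extreme ray of $\Gamma$. For $I\subseteq E$, we write $r_I=\sum_{r\in I}r$.
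\end{defi}

Thus $|E|\leq2^d$, and every period is a non-negative real combination of $E$. By Lemma~\ref{lem:small}, the net is bounded iff $E=\emptyset$. Periods can always be added to a reachable marking. Far from the boundary, they can also be removed.

\begin{lemm}\label{lem:cancel}
Let $m\in\cR$ and $r\in E$. If $m(p)\geq\kappa\rho n$ for all $p$ in the support of $r$, then $m-r\in\cR$.
\end{lemm}

\begin{proof}
Since $m+r\sim m$, some sequence of length at most $\kappa\rho$ leads from $m+r$ to $m$. It can also be fired from $m$. Indeed, $m$ and $m+r$ agree outside the support of $r$, and on this support $m$ has enough tokens for any $\kappa\rho$ firings. It leads from $m$ to $m-r$.
\end{proof}

\begin{theo}[Generating function]\label{th:gf}
For $m\in\N^P$, let $\chi(m)=\sum_{I\subseteq E}(-1)^{|I|}\,\mathbf 1_{m-r_I\in\cR}$. Set $D=(\kappa+1)n+2^d\rho\,(\kappa\rho n+2^d\rho+\kappa n)$. Then, as formal power series,
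\begin{equation}\label{eq:gf}
\sum_{m\in\cR}x^m=\frac{\sum_{m\in\cR,\ \|m\|\leq D}\chi(m)\,x^m}{\prod_{r\in E}(1-x^r)}.
\end{equation}
For $u\in\mathbb R_{>0}^P$, the series converges at $x=u$ iff $u^r<1$ for all $r\in E$. In that case its sum is the right-hand side evaluated at $u$.
\end{theo}

\begin{proof}
The coefficient of $x^m$ in $\prod_{r\in E}(1-x^r)\sum_{m'\in\cR}x^{m'}$ is $\chi(m)$. It vanishes when $m\notin\cR$, because $\cR+\cZ\subseteq\cR$. So let $m\in\cR$ with $\|m\|>D$.

Take $z$ as in Lemma~\ref{lem:small}, and write $z=\sum_{r\in E}\lambda_rr$ with $\lambda_r\geq0$. We have $\|z\|\geq\|m\|-(\kappa+1)n$, so some $r\in E$ has $\lambda_r>\kappa\rho n+2^d\rho+\kappa n$. For $p$ in the support of this $r$, and for every $I\subseteq E\setminus\{r\}$,
\[
(m-r_I)(p)\geq\lambda_r-\kappa n-2^d\rho\geq\kappa\rho n.
\]
By Lemma~\ref{lem:cancel}, $m-r_I\in\cR$ iff $m-r_I-r\in\cR$. The terms of $\chi(m)$ indexed by $I$ and $I\cup\{r\}$ cancel, so $\chi(m)=0$. This proves~\eqref{eq:gf}.

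If $u^r\geq1$ for some $r\in E$, the markings $m_0+jr$, $j\in\N$, make the series diverge. Otherwise the right-hand side is a polynomial times finitely many convergent geometric series.
\end{proof}

\noindent{\bf Example.}
Consider the pairs $q\lr p+q$ and $p\lr p+q$, with $m_0=p$. This is a \pideux-net in which every marking except $0$ is reachable. Here $E=\{p,q\}$, and~\eqref{eq:gf} reads $(x_p+x_q-x_px_q)/((1-x_p)(1-x_q))$.

\subsection{Ergodicity, null recurrence and transience}

We return to \pideux-nets, and fix a positive solution $u$ of~\eqref{eq:bal}. The following classification is an analogue of P\'olya's theorem on random walks.

\begin{theo}\label{th:polya}
Let $E_0=\{r\in E\mid u^r=1\}$, and let $k$ be the dimension of the span of $E_0$. If $u^r>1$ for some $r\in E$, the marking process is transient. Otherwise it is ergodic if $k=0$, null recurrent if $k\in\{1,2\}$, and transient if $k\geq3$.
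\end{theo}

For finitely supported functions $f,h$ on $\cR$, define
\[
\cE(f,h)=\sum_{m\in\cR}u^mf(m)\,(-Qh)(m).
\]
Since $u^m$ is invariant, the \emph{energy} $\cE(f)=\cE(f,f)$ satisfies
\[
\cE(f)=\frac12\sum_{m\in\cR}\ \sum_{t:\,\pre t\leq m}\mu_tu^m\bigl(f(m+W(t))-f(m)\bigr)^2.
\]
Detailed balance may fail, but weak reversibility and~\eqref{eq:bal} are enough for the usual energy test to hold (compare~\cite{GL14}).

\begin{lemm}\label{lem:energy}
The process is recurrent iff the infimum of $\cE(f)$, over the finitely supported $f$ with $f(m_0)=1$, is zero.
\end{lemm}

\begin{proof}
{\bf Sector condition.}
Set $a_t=\mu_tu^{\pre t}$. Let $\Lambda$ be a component of the reaction graph and let $x\in\N^P$. By weak reversibility, the markings $x+c$, $c\in\Lambda$, are either all in $\cR$ or all outside. Summing over the pairs $(x,\Lambda)$ of the first kind,
\[
\cE(f,h)=\sum_{(x,\Lambda)}u^x\sum_{t\in\Lambda}a_t\,f(x+\pre t)\bigl(h(x+\pre t)-h(x+\post t)\bigr).
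\]
By~\eqref{eq:bal}, the inner sum vanishes if $f$ is constant on $x+\Lambda$. So we may replace $f(x+\pre t)$ by $f(x+\pre t)-f(x+c_\Lambda)$, for a fixed $c_\Lambda\in\Lambda$. The absolute value of this difference is at most $\sum_{t'\in\Lambda}|f(x+\post{t'})-f(x+\pre{t'})|$. Applying the Cauchy--Schwarz inequality within each $\Lambda$, and then over $(x,\Lambda)$, we get
\[
\cE(f,h)^2\leq C\,\cE(f)\,\cE(h),
\]
where $C$ depends only on the net and the numbers $a_t$.

\smallskip\noindent{\bf Escape probabilities.}
For a finite set $Y\subseteq\cR$ containing $m_0$, let $h_Y(m)$ be the probability, starting from $m$, of visiting $m_0$ before visiting $\cR\setminus Y$. Then $Qh_Y=0$ on $Y\setminus\{m_0\}$. So every $f$ supported in $Y$ with $f(m_0)=1$ satisfies
\[
\cE(f,h_Y)=u^{m_0}(-Qh_Y)(m_0)=\cE(h_Y).
\]
Up to a constant factor, this is the probability of leaving $Y$ before returning to $m_0$. It tends to $0$ as $Y$ increases to $\cR$ iff the process is recurrent. In the recurrent case the infimum is thus zero. Conversely, the sector condition gives $\cE(h_Y)\leq C\,\cE(f)$ as soon as $Y$ contains the support of $f$.
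\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:polya}]
By Theorem~\ref{th:gf}, the process is ergodic iff $u^r<1$ for all $r\in E$. It remains to separate recurrence from transience.

\smallskip\noindent{\bf Transience.}
For each $r\in E$, fix a firing sequence from $m_0$ to $m_0+r$. It can be fired from $m_0+z$ for every $z\in\cZ$, and it then visits markings of weight at least a constant times $u^z$. A given firing occurs in a bounded number of these translated paths. By the Cauchy--Schwarz inequality along each path, there is a constant $C'$ such that
\begin{equation}\label{eq:paths}
\sum_{z\in\cZ}\sum_{r\in E}u^z\bigl(f(m_0+z+r)-f(m_0+z)\bigr)^2\leq C'\,\cE(f).
\end{equation}
Let $f$ be finitely supported with $f(m_0)=1$. If $u^r>1$, then
\[
1=\Bigl(\sum_{j\geq0}\bigl(f(m_0+jr)-f(m_0+(j+1)r)\bigr)\Bigr)^2\leq C'\,\cE(f)\sum_{j\geq0}u^{-jr},
\]
so $\cE(f)$ is bounded away from zero. If $r_1,r_2,r_3\in E_0$ are linearly independent, restrict~\eqref{eq:paths} to the distinct periods $z=j_1r_1+j_2r_2+j_3r_3$, for which $u^z=1$. This gives the energy, on the grid $\N^3$, of a finitely supported function equal to $1$ at the origin. Reflecting the function to $\mathbb Z^3$ multiplies its energy by at most $8$. As simple random walk on $\mathbb Z^3$ is transient, this energy is bounded away from zero~\cite[Chapter~2]{LP16}. In both cases Lemma~\ref{lem:energy} gives transience.

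\smallskip\noindent{\bf Recurrence.}
Assume that $u^r\leq1$ for all $r\in E$ and that $k\leq2$. By~\eqref{eq:gf}, every $m\in\cR$ can be written $b+z'+z''$, where $b\in\N^P$, $\|b\|\leq D$, and $z'$, $z''$ are sums of elements of $E_0$ and of $E\setminus E_0$ respectively. There are $O(j^k)$ vectors $z'$ of norm at most $j$, each with $u^{z'}=1$. The sum of all the $u^{z''}$ is finite. So the reachable markings of norm at most $j$ have total weight $O(j^2)$. Let
\[
f_J(m)=\max\Bigl(0,\ 1-\frac{\log(1+\|m-m_0\|)}{\log J}\Bigr).
\]
A firing from $m$ changes $f_J$ by $O\bigl(1/((1+\|m-m_0\|)\log J)\bigr)$, and does not change it if $\|m-m_0\|\geq J+n$. So only $O(\log J)$ shells $2^i\leq1+\|m-m_0\|<2^{i+1}$ contribute to $\cE(f_J)$, each by $O(1/\log^2J)$. Hence $\cE(f_J)\to0$, and the process is recurrent.
\end{proof}

In the example of Subsection~\ref{sub:periods}, the process is ergodic, null recurrent or transient according as $\max(u_p,u_q)$ is less than, equal to or greater than $1$.

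\subsection{Complexity of the normalising constant}

The number $G$ may have doubly exponentially many digits. As usual, the output is not counted in the space bound.

\begin{theo}\label{th:algo}
Let $(\cN,m_0)$ be a reversible net with $d$ places, and let $u$ be rationally presented. One can compute $E$, compare each $u^r$, $r\in E$, with $1$, and decide whether $G<\infty$. If so, $G$ is rational, and one can compute two integers whose quotient is $G$. All this takes space $d^{O(d)}$ times a polynomial in the size of the input.
\end{theo}

\begin{proof}
Let $s$ denote a large enough bound of the stated form. The numbers $\kappa$, $\rho$ and $D$ have at most $s$ bits. We show that space $\mathrm{poly}(s)$ suffices, which is again a bound of that form.

\smallskip\noindent{\bf Reachability.}
Let $m$ be a vector with entries of $O(s)$ bits. If $m\in\cR$, it is reached within $\kappa\|m-m_0\|$ steps, through markings with entries of $O(s)$ bits. By Savitch's theorem, we can test $m\in\cR$ in space $\mathrm{poly}(s)$.

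\smallskip\noindent{\bf Periods and coefficients.}
Enumerate the non-zero periods of norm at most $\rho$, and store one of least norm for each support. By Lemma~\ref{lem:small}, those of minimal support form $E$. A subset of $E$ is described by $2^d$ bits. So for $\|m\|\leq D$, we can compute $\chi(m)$ by running through all the subsets.

\smallskip\noindent{\bf Arithmetic.}
By Theorem~\ref{th:gf}, $G$ is finite iff all the $u^r$ are less than $1$, and then
\[
G=\sum_{m\in\cR,\ \|m\|\leq D}\chi(m)\,u^{m-m_0}\ \Big/\ \prod_{r\in E}(1-u^r).
\]
Each power of $u$ here has the form $\prod_i\theta_i^{w_i\cdot z}$, with integer exponents of $O(s)$ bits. After clearing denominators, we are left with a constant number of nested sums and products of integers, with $2^{O(s)}$ operands of $2^{O(s)}$ bits. Iterated sums, iterated products and comparisons of integers are computable in space logarithmic in the length of their input~\cite{HAB02}. Recomputing each intermediate bit when it is needed, we use space $\mathrm{poly}(s)$.
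\end{proof}

A net with a stationary distribution that is positive on $\cR(m_0)$ is reversible. So Theorem~\ref{th:algo} applies to every net whose stationary distribution has a rationally presented product form, whatever its deficiency. For \pideux-nets, exponential space cannot be avoided.

\begin{theo}\label{th:quant}
For \pideux-nets with rational rates, the following problems are \EXPS-complete:
\begin{enumerate}[nolistsep]
\item deciding whether the marking process is ergodic;
\item deciding whether it is recurrent;
\item given an ergodic net, a marking $m$ and a rational $\lambda$, deciding whether $\pi(m)\geq\lambda$.
\end{enumerate}
Moreover, for every rational $\varepsilon\in(0,1/2)$, it is \EXPS-hard to distinguish $G\leq1+\varepsilon$ from $G\geq1/\varepsilon$, even for bounded elementary nets with one initial token.
\end{theo}

\begin{proof}
{\bf Upper bounds.}
Combine Theorems~\ref{th:pf}, \ref{th:polya} and~\ref{th:algo}. The dimension of the span of $E_0$ is found by Gaussian elimination. For the third problem, test $m\in\cR$ and compare $u^{m-m_0}$ with $\lambda G$ as in the previous proof.

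\smallskip\noindent{\bf Lower bounds.}
In a symmetric net, any positive vector $u$ solves~\eqref{eq:bal} for the rates $\mu_t=u^{\post t}$, since $\mu_tu^{\pre t}=\mu_{t^-}u^{\post t}$. In an elementary net, these rates have polynomial size. We use the nets of Proposition~\ref{prop:red}.

In $\cN_2$, take $u_p=2$ for all $p$. If $m_1$ is not coverable, the net is bounded, hence ergodic. Otherwise $E\neq\emptyset$, and the process is transient by Theorem~\ref{th:polya}. This settles the first two problems.

In $\cN_1$, with $d$ places, take $u_{\pin}=1$, $u_{\pout}=1/\varepsilon$, and $u_p=\eta=\varepsilon/(2d)$ for the other places. If $m_1$ is coverable, the marking $\pout$ is reachable and $G\geq1/\varepsilon$. Suppose that it is not. Since $\cN_1$ is bounded, the only reachable marking that marks $\pin$ is the initial one. The other reachable markings are non-zero and mark neither $\pin$ nor $\pout$. Therefore $G\leq(1-\eta)^{-d}\leq1+\varepsilon$. As $\pi(m_0)=1/G$, the third problem is hard as well.
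\end{proof}

Since $\PS\neq\EXPS$, no algorithm approximates $G$ within a constant factor in polynomial space. The hard nets have unit weights and one token, so pseudo-polynomial algorithms, such as those for \pitrois-nets, are ruled out too. This proves the conjecture of~\cite{HMN13} on the normalising constant, without any complexity assumption.

\section{Perspectives}

Several questions remain. We have not determined the least number of places for which reachability is \PS-hard, nor whether the factor $d^{O(d)}$ in Theorem~\ref{th:algo} can be lowered to $2^{O(d)}$. The proof of Theorem~\ref{th:polya} uses~\eqref{eq:bal}, and we do not know whether the same classification holds for all reversible nets with a product-form invariant measure. Finally, our quantitative results concern constant rates. The characterisation of product forms under the infinite-server policy, also asked for in~\cite{HMN13}, is not addressed here.

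\end{document}
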